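\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\D{\mathbb D}
\newcommand\R{\mathbb R}
\newcommand\LL{\mathbb L}
\newcommand\K{\mathcal K}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title[A short proof of the Gaussian curvature conjecture]{A short proof of the Gaussian curvature conjecture for minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal graph, maximal surface, Scherk surface, curvature}
\subjclass[2020]{53A10, 53B30, 35J93}

\begin{document}

\begin{abstract}
Kalaj and Melentijevi\'c proved that the Gaussian curvature of a minimal graph over the unit disk satisfies $|\K|<\pi^2/2$ above the center. We give a short, elementary proof. We pass to the dual maximal graph in Lorentz--Minkowski space and compare it with one explicit surface, $\sin t=\sin x\sin y$, put in position by a Lorentz similarity. A second choice of the similarity gives the stronger inequality of Kalaj and Zhu.
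\end{abstract}

\maketitle

\section{Introduction and the main result}

A minimal graph over a disk $D(w_0,R)\subset\R^2$ is the graph $S$ of a $C^2$ function $f$ on that disk satisfying
\begin{equation}\label{mse}
\operatorname{div}\frac{\nabla f}{W}=0,\qquad W=\sqrt{1+|\nabla f|^2}.
\end{equation}
Its Gaussian curvature is
\[
\K=\frac{f_{xx}f_{yy}-f_{xy}^2}{W^4}.
\]
Denote by $\xi$ the point of $S$ over $w_0$. In 1952 Heinz \cite{Heinz} showed that $|\K(\xi)|\le c_0/R^2$ with an absolute constant $c_0$. The search for the best constant goes back to Hopf \cite{Hopf}, and the expected answer became known as the Gaussian curvature conjecture.

\begin{conjecture}
The least admissible constant is $c_0=\pi^2/2$.
\end{conjecture}

Finn and Osserman \cite{FO} proved the bound when the tangent plane at $\xi$ is horizontal. They also showed that no smaller constant is possible: for every $\delta>0$ there is a minimal graph over the unit disk $\D$ with
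\begin{equation}\label{sharp}
|\K(\xi)|>\frac{\pi^2}{2}-\delta .
\end{equation}
After further partial results of Nitsche \cite{Nitsche} and Hall \cite{Hall}, the conjecture was settled by Kalaj and Melentijevi\'c \cite{KM}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Kalaj--Melentijevi\'c]\label{main}
Every minimal graph over $D(w_0,R)$ satisfies the strict inequality
\[
|\K(\xi)|<\frac{\pi^2}{2R^2}
\]
at the point $\xi$ over $w_0$. The constant $\pi^2/2$ is sharp.
\end{theorem}

The proof in \cite{KM}, begun in \cite{Kalaj}, compares $S$ with Scherk type graphs over bicentric quadrilaterals. These are obtained from the existence theory for harmonic mappings with prescribed dilatation. Their Weierstrass data are then computed, and the point above the center is localized. Starting from the same comparison theorem and data, Kalaj and Zhu \cite{KZ} proved the stronger bound $W^2|\K|<\pi^2/(2R^2)$ at $\xi$.

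From \cite{FO} we take the idea of comparing with an osculating Scherk surface and counting sign changes. From \cite{Kalaj,KM} we take the idea of allowing quadrilaterals other than the square. The new observation is that the quadrilateral need not be inscribed in the circle, and that the Lorentz images of a single surface then suffice. Beyond calculus, our proof of the inequality uses only the real analyticity of solutions, basic plane topology and Brouwer's fixed point theorem.

Let $\LL^3$ be $\R^3$, with coordinates $(x,y,t)$ and the scalar product
\[
\ip UV=U_1V_1+U_2V_2-U_3V_3 .
\]
A \emph{maximal graph} is the graph of a function $\psi$ with
\begin{equation}\label{max}
|\nabla\psi|<1,\qquad \operatorname{div}\frac{\nabla\psi}{\sqrt{1-|\nabla\psi|^2}}=0 .
\end{equation}
If $f$ solves \eqref{mse} in $\D$, there is a function $\psi$ on $\D$ with $\psi(0)=0$ and $\nabla\psi=(-f_y,f_x)/W$. Since $1-|\nabla\psi|^2=W^{-2}$, it satisfies \eqref{max}. Its graph $\Gamma$ is the \emph{dual} of $S$ in the sense of Calabi \cite{Calabi}; $\psi$ is the conjugate function used by Jenkins and Serrin \cite{JS}.

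Throughout the paper $c=\pi/2$. Let $\Sigma$ be the graph of
\[
\sigma(x,y)=\arcsin(\sin x\sin y)
\]
over $[-c,c]^2$, and let $\Sigma^\circ$ be its part over the open square. The boundary of $\Sigma$ consists of four lightlike segments joining the \emph{vertices}
\[
V=c\,(\varepsilon_1,\varepsilon_2,\varepsilon_1\varepsilon_2),\qquad \varepsilon_1,\varepsilon_2\in\{-1,1\}.
\]
This is a piece of the known spacelike Scherk surface \cite{Fuj,KL}. Lightlike sides are dual to infinite boundary values of minimal graphs \cite{AF}, although we shall not need this fact.

\begin{definition}
A \emph{Scherk type maximal surface} is the image of $\Sigma$ under a map $U\mapsto rLU+U_0$, where $r>0$, $U_0\in\LL^3$, and $L$ is a linear isometry of $\LL^3$ preserving the time orientation. Its vertices are the images of the vertices of $\Sigma$. It \emph{osculates} $\Gamma$ if the origin is the image of a point of $\Sigma^\circ$ and the two surfaces agree there up to second order.
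\end{definition}

In the next two theorems $S$ is a minimal graph over $\D$ and $\Gamma$ is its dual. Distances from the $t$-axis are Euclidean.

\begin{theorem}\label{comparison}
Every Scherk type maximal surface that osculates $\Gamma$ has a vertex at distance $d>1$ from the $t$-axis.
\end{theorem}

\begin{theorem}\label{position}
If $\K(\xi)\ne0$, then $\Gamma$ is osculated by a Scherk type maximal surface such that the distance $d$ of each vertex from the $t$-axis satisfies $d^2|\K(\xi)|\le\pi^2/2$.
\end{theorem}

\subsection{Organization of the paper}
The next subsection collects a few formulas for maximal graphs. Theorem~\ref{comparison} is proved in Section~\ref{sec2}. Section~\ref{sec3} constructs a family of osculating surfaces, and Section~\ref{sec4} selects one of them to prove Theorem~\ref{position}. The closing Subsection~\ref{NH}, which is not needed for Theorem~\ref{main}, recovers the theorem of Kalaj and Zhu.

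\begin{proof}[Proof of Theorem~\ref{main}]
After a translation and a dilation the disk is $\D$, and we may assume $\K(\xi)\neq0$. By Theorem~\ref{comparison}, the surface given by Theorem~\ref{position} has a vertex with $d>1$. Hence $|\K(\xi)|<d^2|\K(\xi)|\le\pi^2/2$. Sharpness is the classical statement \eqref{sharp}.
\end{proof}

\subsection{Maximal surfaces and Gaussian curvature}\label{prelim}
The future unit normal of a graph with $|\nabla\psi|<1$ is
\[
N=\frac{(\psi_x,\psi_y,1)}{\sqrt{1-|\nabla\psi|^2}} .
\]
The shape operator $dN$ is self-adjoint for the induced Riemannian metric. A tangent vector is determined by its first two components, so in the coordinates $(x,y)$ the matrix of $dN$ is the Jacobian matrix of $(N_1,N_2)$. Thus \eqref{max} says that $dN$ has trace zero, a condition preserved by the maps $U\mapsto rLU+U_0$. We denote the eigenvalues by $\pm\kappa$, with $\kappa\ge0$. Two graphs with the same $N$ and $dN$ at a common point agree there up to second order, because $\nabla\psi\mapsto(N_1,N_2)$ is a diffeomorphism.

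On $\Gamma$ we have $N=(-f_y,f_x,W)$, so $\det dN=f_{xx}f_{yy}-f_{xy}^2$. Therefore
\begin{equation}\label{dual}
N_3=W,\qquad \kappa^2=W^4|\K|\qquad\text{on }\Gamma .
\end{equation}

On $\Sigma^\circ$ we have
\[
\nabla\sigma=\frac{(\cos x\sin y,\ \sin x\cos y)}{\cos t},\qquad
1-|\nabla\sigma|^2=\frac{\cos^2x\cos^2y}{\cos^2t}>0,
\]
and consequently
\begin{equation}\label{model}
\begin{gathered}
N=\Big(\tan y,\ \tan x,\ \frac{\cos t}{\cos x\cos y}\Big),\\
dN=\begin{pmatrix}0&\sec^2y\\ \sec^2x&0\end{pmatrix},\qquad
\kappa=\sec x\sec y .
\end{gathered}
\end{equation}
So $\Sigma^\circ$ is maximal, and $(\cos x,\pm\cos y)$ is an eigenvector for $\pm\kappa$.

\section{Proof of Theorem~\ref{comparison}}\label{sec2}

The argument adapts that of Finn and Osserman \cite{FO} to maximal graphs, where all boundary values are finite.

\begin{proof}[Proof of Theorem~\ref{comparison}]
Let $\Sigma'$ be the osculating surface. Since $\sigma$ is $1$-Lipschitz, no chord of $\Sigma$ is timelike. The same is then true of $\Sigma'$, so $\Sigma'$ projects injectively to the $(x,y)$-plane. It is therefore the graph of a continuous function $\varphi$ on $\overline\Omega$, where $\Omega\ni0$ is a Jordan domain bounded by four segments. In $\Omega$, the function $\varphi$ is a real analytic solution of \eqref{max}. Along each side it is affine with slope $\pm1$, since the sides of $\Sigma'$ are lightlike.

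Suppose that $d\le1$ for all four vertices. Then $\Omega$ and its open sides lie in $\D$. The function $\psi$ is $1$-Lipschitz, so it extends continuously to $\overline\D$. Put $F=\psi-\varphi$ on $\overline\Omega$. Because $|\nabla\psi|<1$ in $\D$, the function $F$ is strictly monotone on each side. In particular $F$ is not constant, and it has at most four zeros on $\partial\Omega$.

Solutions of \eqref{mse} are real analytic, so $F$ is real analytic in $\Omega$. Equation \eqref{max} reads $\sum a_{ij}\psi_{ij}=0$, with the positive definite matrix $a_{ij}=(1-|\nabla\psi|^2)\delta_{ij}+\psi_i\psi_j$. Subtracting the equation for $\varphi$, we get
\[
\sum a_{ij}F_{ij}=O(|\nabla F|)\qquad\text{locally in }\Omega .
\]
Fix $w\in\Omega$, and let $H$ be the first nonzero homogeneous term, of degree $m\ge1$, in the Taylor series of $F-F(w)$ at $w$. Comparing terms of lowest order gives $\sum a_{ij}(w)H_{ij}=0$. After a linear change of variables $H$ is thus harmonic, of the form $\operatorname{Re}\zeta^m$. This has two consequences.
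\begin{enumerate}
\item[(i)] $F$ has no local extremum in $\Omega$.
\item[(ii)] At $w=0$ we have $F(0)=0$ and $m\ge3$. So there are $2m\ge6$ short segments issuing from $0$ on which, apart from $0$ itself, $F$ is alternately positive and negative.
\end{enumerate}

Each component of $\{w\in\overline\Omega:F(w)\ne0\}$ is relatively open in $\overline\Omega$, and $|F|$ attains a maximum on it. By (i), the maximum point lies on $\partial\Omega$. Since $\partial\Omega\setminus F^{-1}(0)$ has at most four components, so has $\{F\ne0\}$.

Hence two of the segments in (ii) lie in the same component, say one where $F>0$. Join them in that component by a simple polygonal arc that meets the two segments only at its endpoints. Together with the initial pieces of the segments, this arc forms a Jordan curve $J\subset\overline\Omega$ on which $F\ge0$. The inside of $J$ lies in $\Omega$. Near $0$ it contains one of the two sectors between our segments, and so it meets a segment on which $F<0$. Thus $F$ has a negative minimum inside $J$, contradicting (i).
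\end{proof}

\section{A two parameter family of osculating surfaces}\label{sec3}

From now on $W$ and $\K$ denote values at $\xi$, and $\K\ne0$. Let $N_0$ and $\kappa_0>0$ be the values of $N$ and $\kappa$ for $\Gamma$ at the origin. Fix unit eigenvectors $e_\pm$ of its shape operator for the eigenvalues $\pm\kappa_0$.

For $P=(x,y,t)\in\Sigma^\circ$, let $E_\pm(P)$ be the unit tangent vectors of $\Sigma$ whose horizontal parts are positive multiples of $(\cos x,\pm\cos y)$. The frames $(E_+(P),E_-(P),N(P))$ and $(e_+,e_-,N_0)$ are orthonormal in $\LL^3$. Let $L_P$ be the linear isometry taking the first to the second. It preserves the time orientation and depends continuously on $P$. The surface
\[
\Sigma_P=\frac{\kappa(P)}{\kappa_0}\,L_P(\Sigma-P)
\]
has the same normal and shape operator as $\Gamma$ at the origin. So \emph{$\Sigma_P$ osculates $\Gamma$ for every $P\in\Sigma^\circ$.}

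We want to choose $P$ according to the direction of the $t$-axis as seen from $\Sigma$. This direction itself depends on $P$, so we use a fixed point. For $(p,q)\in\D$ put
\[
\rho=\sqrt{p^2+q^2},\qquad v=(-q,-p,1),\qquad G(U)=(1-\rho^2)\ip UU+\ip Uv^2 .
\]
The identity $\ip vv=\rho^2-1$ and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{G}
G(U+sv)=G(U)\quad(s\in\R),\qquad G(U_1,U_2,0)\le U_1^2+U_2^2 .
\end{equation}

\begin{lemma}\label{fixed}
Let $\Pi$ be a continuous map of $\D$ into a compact subset of $\Sigma^\circ$. Then there is $(p,q)\in\D$ such that, with $P=\Pi(p,q)$, $\kappa=\kappa(P)$ and $n=-\ip{N(P)}v$,
\begin{equation}\label{key}
W^2=\frac{n^2}{1-\rho^2},\qquad W^2|\K|\,d^2=\frac{\kappa^2}{n^2}\,G(V-P).
\end{equation}
Here $V$ is any vertex of $\Sigma$, and $d$ is the distance of the corresponding vertex of $\Sigma_P$ from the $t$-axis.
\end{lemma}

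\begin{proof}
Let $e=(0,0,1)$. For $P\in\Sigma^\circ$, the vector $L_P^{-1}e$ is a future unit timelike vector. Hence
\[
L_P^{-1}e=\frac{v}{\sqrt{1-\rho^2}}
\]
for a unique $(p,q)\in\D$, which depends continuously on $P$. The continuous map $P\mapsto\Pi(p,q)$ sends the part of $\Sigma$ over some square $[-c',c']^2$, $c'<c$, into itself. By Brouwer's theorem it has a fixed point $P$.

By \eqref{dual}, $W=-\ip{N_0}e=-\ip{N(P)}{L_P^{-1}e}=n/\sqrt{1-\rho^2}$. The squared distance of a point $U$ from the $t$-axis is $\ip UU+\ip Ue^2$. Therefore
\[
d^2=\frac{\kappa^2}{\kappa_0^2}\cdot\frac{G(V-P)}{1-\rho^2}
=\frac{\kappa^2}{W^4|\K|}\cdot\frac{W^2}{n^2}\,G(V-P).\qedhere
\]
\end{proof}

\section{Position of the vertices and the proof of Theorem~\ref{position}}\label{sec4}

At $\rho=0$ and $P=0$ we have $G(V-P)=\pi^2/2$. We choose $\Pi$ so that the terms of first order in $(p,q)$ cancel. Rough estimates suffice for the rest.

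\begin{proof}[Proof of Theorem~\ref{position}]
Let $\Pi(p,q)$ be the point of $\Sigma$ over $(\arctan cp,\arctan cq)$, and apply Lemma~\ref{fixed}. By \eqref{model} and $\ip NN=-1$, we have $N(P)=(cq,cp,\sqrt{1+c^2\rho^2})$. So
\[
n=\sqrt{1+c^2\rho^2}+c\rho^2 .
\]
Since $c<2$ and $(1+c)^2>13/2$, it follows that
\begin{gather}
\kappa=\sqrt{(1+c^2p^2)(1+c^2q^2)}\le1+\tfrac12c^2\rho^2\le 1+c\rho^2\le n,\label{e1}\\
W^2\ge n^2(1+\rho^2)\ge\big(1+(c^2+2c)\rho^2\big)(1+\rho^2)\ge1+\tfrac{13}2\rho^2 .\label{e2}
\end{gather}

Write $P=c\,(X,Y,T)$. We have $|\arctan s|\le|s|$, $|s-\arctan s|\le|s|^3/3$, $c^2<3$ and $|\sigma(x,y)|\le\min(|x|,|y|)$. These give
\[
X^2+Y^2\le\rho^2,\qquad |p-X|\le p^2,\qquad |q-Y|\le q^2,\qquad |T|\le\min(|p|,|q|).
\]
Let $V=c\,(\varepsilon_1,\varepsilon_2,\varepsilon_1\varepsilon_2)$. Up to a multiple of $v$, the vector $V-P$ equals $c\,(\varepsilon_1+a,\varepsilon_2+b,0)$, where
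\[
(a,b)=(\varepsilon_1\varepsilon_2-T)\,(q,p)-(X,Y).
\]
Then $a^2+b^2\le(2\rho+\rho)^2=9\rho^2$, and
\[
\varepsilon_1a+\varepsilon_2b=\varepsilon_1(p-X)+\varepsilon_2(q-Y)-T(\varepsilon_1q+\varepsilon_2p)\le2\rho^2 .
\]
Now \eqref{G} and \eqref{e2} yield
\[
G(V-P)\le c^2\big((\varepsilon_1+a)^2+(\varepsilon_2+b)^2\big)\le c^2(2+13\rho^2)\le\frac{\pi^2}2\,W^2 .
\]
Inserting this and \eqref{e1} into \eqref{key}, we obtain $|\K|\,d^2\le\pi^2/2$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{A second choice: the Nitsche--Hopf inequality}\label{NH}
A more careful choice of $\Pi$ gives the main theorem of \cite{KZ}.

\begin{theorem}[Kalaj--Zhu]
Every minimal graph over $D(w_0,R)$ satisfies $W^2|\K|<\pi^2/(2R^2)$ at the point over $w_0$.
\end{theorem}

\begin{proof}
We may again assume that the disk is $\D$ and $\K\ne0$. Put $\lambda=1/(1+\rho^2)$, and define $P=\Pi(p,q)=(x,y,t)$ by
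\begin{equation}\label{line}
x=c\lambda p-qt,\qquad y=c\lambda q-pt,\qquad t=\sigma(x,y).
\end{equation}
The formula for $\sigma$ defines a $1$-Lipschitz function on all of $\R^2$, and $\rho<1$. By the contraction principle, \eqref{line} has a unique solution, which is continuous in $(p,q)$.

Changing the sign of $p$ changes the signs of $x$ and $t$, and changing the sign of $q$ changes those of $y$ and $t$. If $p,q\ge0$, then $x,y,t\ge0$. Indeed, $t=0$ if $pq=0$. Otherwise $t-\sigma(x,y)$ changes sign between $t=0$ and the first $t>0$ at which $x$ or $y$ vanishes. So in all cases
\[
|x|\le c\lambda|p|,\qquad |y|\le c\lambda|q|,\qquad x^2+y^2\le c^2\lambda^2\rho^2\le\pi^2/16,
\]
and Lemma~\ref{fixed} applies. By \eqref{key} and Theorem~\ref{comparison}, it suffices to prove
\begin{equation}\label{two}
G(V-P)\le\frac{\pi^2}2\,(1+2\lambda\rho^2),\qquad \frac{n^2}{\kappa^2}\ge1+2\lambda\rho^2 .
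\end{equation}

In the first inequality, \eqref{G} allows us to replace $P$ by $c\,(\lambda p,\lambda q,0)$. Put $\alpha=\varepsilon_1p$, $\beta=\varepsilon_2q$ and $k=1-\rho^2$. Using $1-2\lambda=-k\lambda$ and $1-k\lambda=2\lambda\rho^2$, we find
\begin{align*}
c^{-2}G(V-P)&=k\big(1-2\lambda(\alpha+\beta)+\lambda^2\rho^2\big)+(1+\alpha+\beta-2\lambda\alpha\beta)^2\\
&=2+\lambda\big[-2k\alpha\beta+4(\alpha^3+\beta^3)+\lambda(k\rho^2+4\alpha^2\beta^2)\big].
\end{align*}
Since $-2\alpha\beta\le\rho^2$, $2s^3\le s^2+s^4$ and $\lambda\le1$, the bracket is at most $2k\rho^2+2\rho^2+2\rho^4=4\rho^2$. This proves the first inequality.

For the second we may assume $p,q\ge0$. By \eqref{model}, $n/\kappa=\cos t+B$, where
\[
B=p\sin x\cos y+q\cos x\sin y=\tfrac{p+q}2\sin(x+y)+\tfrac{p-q}2\sin(x-y).
\]
Here $x-y=(p-q)(c\lambda+t)$ has the sign of $p-q$, and $|x\pm y|\le\pi/\sqrt8$. Since $\sin s\ge\frac45s$ on $[0,\pi/\sqrt8]$,
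\[
B\ge\tfrac45(px+qy)\ge\tfrac4{5c}(x^2+y^2)\ge xy\ge\sin t .
\]
Also $\sin t\le\sin^2\frac{x+y}2<0.28$, so $\cos t>0.96$, while $\cos x\cos y\ge1-\frac12(x^2+y^2)>0.69$. With $\sin t\ge t\cos t$ we obtain
\begin{gather*}
2B\cos t-\sin^2t\ge1.64\,B\ge\tfrac2c\,(px+qy),\\
B^2\ge4pq\sin t\cos x\cos y\ge\tfrac4c\,pqt .
\end{gather*}
Finally, $px+qy+2pqt=c\lambda\rho^2$ by \eqref{line}. Adding the last two inequalities gives $(\cos t+B)^2\ge1+2\lambda\rho^2$, which completes the proof of \eqref{two}.
\end{proof}

\end{document}
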